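\documentclass{amsart}

\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fiber}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Li}{Li}

\title{Diameters of higher associahedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Gamma_k(n)$ be the graph of square moves between maximal weakly separated collections of $k$-subsets of $[n]$. The collections that come from height functions on a convex $n$-gon are the vertices of a polytope, the higher associahedron of Galashin, Postnikov and Williams, who ask for its diameter. For $k=2$ this is the rotation distance problem of Sleator, Tarjan and Thurston. Using the half-levels of zonotopal tilings introduced by Olarte and Santos, we prove the following:

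\begin{itemize}
\item For $k=3$, the graph $\Gamma_3(n)$ and the higher associahedron of every convex $n$-gon have diameter $6n-O(n^{1/3})$.

\item The second hypersecondary polytope of every convex $n$-gon has diameter $8n-O(n^{1/3})$.

\item For arbitrary $k$, the diameters of $\Gamma_k(n)$ and of the higher associahedron lie between $\frac34k(k-1)n-O(k^3\sqrt n)$ and $k(k-1)(n-k-1)$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about distances in the following graph. Let $A$ be a convex $n$-gon, with its vertices labelled counterclockwise by $[n]$. Two $k$-subsets $I,J\subset[n]$ are \emph{weakly separated} if no chord with both ends in $I\setminus J$ crosses a chord with both ends in $J\setminus I$. The vertices of $\Gamma_k(n)$ are the inclusion-maximal families of pairwise weakly separated $k$-subsets. Its edges are the \emph{square moves}, each of which exchanges one set of a family for another. Precise definitions are in \Cref{sec:preliminaries}.

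The interest in this graph comes from the positive Grassmannian. Oh, Postnikov and Speyer \cite{OPS} prove that its vertices correspond to the reduced bipartite plabic graphs of the top cell, and that it is connected. Galashin \cite{Galashin} identifies them with the levels of fine zonotopal tilings. Galashin, Postnikov and Williams \cite{GPW} show that the levels of coherent tilings are the vertices of a polytope whose edges are square moves. They call it a \emph{higher associahedron}, and we denote it $\Sigma_k(A)$.

For $k=2$ we recover the associahedron. Sleator, Tarjan and Thurston \cite{STT} used hyperbolic volume to show that its diameter is $2n-10$ for large $n$. Dehornoy \cite{Dehornoy} obtained $2n-O(\sqrt n)$ combinatorially, and Pournin \cite{Pournin} proved the exact formula for all $n>12$. The problem of finding the diameter for larger $k$ is posed in \cite{GPW}, just before Conjecture 2.10. The earlier work that we know of concerns the case $n=2k$. There, as reported in \cite{GPW}, Farber conjectures that the diameter is $\frac12k(k-1)^2$, and Balitskiy and Wellman found pairs at least that far apart.

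We study the regime of \cite{STT}, where $k$ is fixed and $n$ grows. Counting the sets in which two families differ cannot give a lower bound above $(k-1)(n-k-1)$, which is $2n-8$ for $k=3$. Our main result solves the problem asymptotically in this first open case:

\begin{theorem}
\label{thm:three-intro}
There is a constant $C$ such that, for every $n\ge5$ and every convex $n$-gon $A$, the diameters of $\Gamma_3(n)$ and of $\Sigma_3(A)$ lie between $6n-Cn^{1/3}$ and $6n-24$.
\end{theorem}

The same construction applies to the hypersecondary polytope $\fiber^{(2)}(A)$ of Olarte and Santos \cite{OlSa}, whose vertices are the coherent hypertriangulations of level two.

\begin{theorem}
\label{thm:hyper-intro}
There is a constant $C$ such that, for every $n\ge5$ and every convex $n$-gon $A$, the diameter of $\fiber^{(2)}(A)$ lies between $8n-Cn^{1/3}$ and $8n-30$.
\end{theorem}

For $k\ge4$ we do not find the leading coefficient, but we locate it within a factor of $4/3$. This does not decide Farber's conjecture.

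\begin{theorem}
\label{thm:general-intro}
There is a constant $C$ such that, for every $2\le k\le n-2$ and every convex $n$-gon $A$, the diameters of $\Gamma_k(n)$ and of $\Sigma_k(A)$ lie between
\[
\tfrac34\,k(k-1)\,n-Ck^3\sqrt n
\qquad\text{and}\qquad
k(k-1)(n-k-1).
\]
\end{theorem}

Our starting point is the idea with which Olarte and Santos \cite{OlSa} solve the Baues problem for polygons. Two consecutive levels of a tiling share a \emph{half-level} of tiles, and passing from one half-level to the next amounts to triangulating certain polygons, the \emph{upper holes}. They use this to carry a homotopy type upwards from level one. We use it to carry a metric estimate. The tiles in the half-levels below level $k$ index the square moves of a walk to a fixed vertex of $\Gamma_k(n)$. For $k=3$ we then triangulate the holes so that, in suitable complex coordinates, almost all of these tiles are nearly equilateral. A volume argument shows that the resulting walks are nearly shortest.

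Several other ingredients are borrowed. Bounding a distance by a volume is the method of \cite{STT}. Attaching dilogarithms to the octahedra of a hypersimplex goes back to Gelfand and MacPherson \cite{GeMa}; see also \cite{GTZ}. The identity in \Cref{lemma:omega} is a case of the mutation rule of Fock and Goncharov \cite{FoGo}. Our distant pairs are modelled on the pairs of zigzags in \cite{Dehornoy,Pournin}. The lower bound in \Cref{thm:general-intro} adapts the blow-ups and conflicts of Bjerkevik, Kleist, Ueckerdt and Vogtenhuber \cite{BKUV}, which Dorfer \cite{Dorfer} applied to triangulations.

We proceed as follows. \Cref{sec:preliminaries} collects the background. In \Cref{sec:sweep} we construct the walks and obtain all the upper bounds. \Cref{sec:volume} describes how a square move acts on holes and defines the volume of a walk. \Cref{thm:three-intro,thm:hyper-intro} are proved in \Cref{sec:equilateral}, and \Cref{thm:general-intro} in \Cref{sec:general}.

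\section{Preliminaries and notation}
\label{sec:preliminaries}

\subsection{Square moves}

By a \emph{collection} we mean a vertex of $\Gamma_k(n)$. We abbreviate $S\cup\{a,b\}$ to $Sab$. Let $a,b,c,d$ be in counterclockwise order, and let $S$ be a $(k-2)$-set avoiding them. If a collection contains $Sab$, $Sbc$, $Scd$, $Sad$ and $Sac$, then replacing $Sac$ with $Sbd$ gives another collection \cite{OPS}. This is the \emph{square move} $(S;a,b,c,d)$. The same move can be written $(S;c,d,a,b)$, and its reverse is $(S;b,c,d,a)$. We write $\dist$ for the distance in $\Gamma_k(n)$.

\subsection{Tilings and half-levels}

By a \emph{tiling} we mean a fine zonotopal tiling of the zonotope generated by $A\times\{1\}$. A tiling $T$ has one three-dimensional tile for each triple $B\subset[n]$. The vertices of this tile are the sets between $X$ and $X\cup B$, for a certain set $X=X_T(B)$ disjoint from $B$. We denote the tile by $(X;B)$ and call $X$ its \emph{base}.

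The \emph{level} $W_k(T)$ is the family of vertices of $T$ of size $k$. Following \cite{OlSa}, the \emph{half-level} $j+\frac12$ consists of the tiles with $|X|=j-1$. These are the tiles that have three vertices in level $j$ and three in level $j+1$.

\begin{theorem}[Galashin \cite{Galashin}]
\label{thm:galashin}
The collections of $k$-subsets of $[n]$ are exactly the levels $W_k(T)$ of tilings.
\end{theorem}

For $a,b,c,d$ in counterclockwise order, the \emph{flip} $(S;a,b,c,d)$ replaces the first row of tiles below with the second:
\begin{equation}
\label{eq:flip}
\begin{array}{llll}
(S;abc),&(S;acd),&(Sa;bcd),&(Sc;abd),\\
(S;abd),&(S;bcd),&(Sb;acd),&(Sd;abc).
\end{array}
\end{equation}
It performs the square move $(S;a,b,c,d)$ in level $|S|+2$ and changes no other level \cite{Galashin}.

The \emph{restriction} $T|_m$ is the tiling on $[m]$ with tiles $(X_T(B)\cap[m];B)$, for $B\subset[m]$. We let $\Inv(T)$ be the set of quadruples $a<b<c<d$ with $d\in X_T(abc)$. We need two facts from the theory of higher Bruhat orders, or signotopes. For the second one see also \cite[Section 3]{BFS}.

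\begin{theorem}[Ziegler \cite{Ziegler}, Felsner and Weil \cite{FeWe}]
\label{thm:bruhat}
\
\begin{enumerate}
\item A tiling $T$ is determined by $\Inv(T)$. If $\Inv(T')$ is obtained from $\Inv(T)$ by adding one quadruple $a<b<c<d$, then $T'$ is obtained from $T$ by the flip $(X_T(abc);a,b,c,d)$.

\item For each tiling $T'$ on $[m-1]$ there is a partial order on the triples of $[m-1]$ with the following property. The map $T\mapsto\{B: m\in X_T(B)\}$ is a bijection from the tilings on $[m]$ that restrict to $T'$ to the lower ideals of this order.
\end{enumerate}
\end{theorem}

\subsection{Higher associahedra and hypersecondary polytopes}
\label{sec:polytopes}

A height function $h\in\R^n$ lifts the vertices of $A$ to $\R^3$. Each quadruple defines a \emph{wall}: the hyperplane of height functions for which its four lifted points are coplanar. We call $h$ \emph{generic} if it lies on no wall.

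A generic $h$ defines a \emph{coherent} tiling $T_h$, in which the base of $B$ is the set of points above the plane through $B$. A set $I$ is a vertex of $T_h$ if and only if there is an affine function $f$ with $h>f$ on $I$ and $h<f$ outside $I$. Crossing a single wall performs a flip $(S;a,b,c,d)$, where $S$ is the set of points above the four coplanar ones.

We use the two polytopes only through their normal fans.

\begin{itemize}
\item The higher associahedron $\Sigma_k(A)$ is the polytope $\widehat\Sigma_{A,k-1}$ of \cite{GPW}. Every generic $h$ selects a vertex of it, and two of them select the same vertex if and only if their tilings have the same level $k$. Hence its edges come from the wall crossings with $|S|=k-2$, and its graph is a subgraph of $\Gamma_k(n)$.

\item The hypersecondary polytope $\fiber^{(2)}(A)$ is the fiber polytope of the projection of the second hypersimplex given by $A$ \cite{OlSa}. Two generic height functions select the same vertex if and only if their tilings have the same tiles with $|X|\le1$. Hence its edges come from the wall crossings with $|S|\le1$. Each edge performs a square move in exactly one of the levels $2$ and $3$.
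\end{itemize}

\subsection{The dilogarithm}

The Bloch--Wigner function
\[
D(z)=\operatorname{Im}\Li_2(z)+\arg(1-z)\log|z|
\]
is the signed volume of the ideal hyperbolic tetrahedron with cross-ratio $z$; see \cite{Zagier}. It is smooth on $\C\setminus\{0,1\}$ and satisfies
\begin{gather}
D(\bar z)=D\big(z/(z-1)\big)=-D(z),\label{eq:symmetry}\\
dD=\log|z|\;d\arg(1-z)-\log|1-z|\;d\arg z.\label{eq:dD}
\end{gather}
Throughout the paper $\omega=e^{i\pi/3}$ and $\nu=D(\omega)>0$. The regular ideal tetrahedron has the largest volume, so $|D|\le\nu$. Since $\omega$ is a maximum,
\begin{equation}
\label{eq:max}
D(z)=\nu-O(|z-\omega|^2).
\end{equation}

\section{Sweeping the half-levels}
\label{sec:sweep}

The usual upper bound for the associahedron comes from flipping a triangulation to a fan. Here we repeat that step once for each half-level. Let $T_0$ be the tiling for which $\Inv(T_0)$ contains all quadruples.

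\begin{proposition}
\label{prop:sweep}
Every tiling $T$ is joined to $T_0$ by a sequence of flips arranged in rounds $m=n,n-1,\dots,4$. Round $m$ consists of one flip
\[
\big(X\cup\{m+1,\dots,n\};\,a,b,c,m\big)
\]
for each tile $(X;abc)$ of $T|_{m-1}$ with $a<b<c$ and $m\notin X_T(abc)$. If $T$ is coherent, the sequence can be chosen to come from a path of height functions that crosses one wall at a time.
\end{proposition}

\begin{proof}
By repeated use of \Cref{thm:bruhat}(2), every tiling on $[m]$ extends to a unique tiling on $[n]$ whose set $\Inv$ contains all quadruples with maximum larger than $m$. Round $m$ starts at this extension of $T|_m$. Enlarge the lower ideal of $T|_m$, one triple at a time, until it contains all triples of $[m-1]$. By \Cref{thm:bruhat}(1), the extensions change by the stated flips. The round ends at the extension of $T|_{m-1}$.

Now let $T=T_h$. After a small perturbation of $h$, for each $m$ the planes through the triples of $[m-1]$ have distinct heights over the vertex $m$. Put $h^*_m=h_m$ for $m\le3$. For $m=4,\dots,n$ choose $h^*_m>h_m$ so large that at this height $m$ is above every plane through three points of $[m-1]$, whatever their heights between $h$ and $h^*$.

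In round $m$ we raise the $m$-th coordinate from $h_m$ to $h^*_m$. By the choice of $h^*$, we cross no wall of a quadruple with maximum larger than $m$. So the walls crossed are those where $m$ passes through the plane of a triple of $[m-1]$ that was above it.
\end{proof}

We call such a sequence a \emph{sweep} of $T$. Its length is controlled by the following well-known count.

\begin{lemma}
\label{lemma:count}
For $1\le j\le m-2$, the half-level $j+\frac12$ of any tiling on $[m]$ has $j(m-j-1)$ tiles.
\end{lemma}

\begin{proof}
By \eqref{eq:flip}, flips preserve this number. By \Cref{prop:sweep} we may then assume that the tiling is $T_0|_m$. Its restriction to any quadruple is the second row of \eqref{eq:flip} with $S=\emptyset$. Hence the base of a triple $a<b<c$ consists of the elements strictly between $a$ and $b$ and those larger than $c$. There are $j$ ways to distribute $j-1$ elements among these two intervals, and $m-j-1$ ways to distribute the other $m-j-2$ elements among the remaining two.
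\end{proof}

\begin{corollary}
\label{coro:upper}
A sweep performs at most $\binom k2(n-k-1)$ square moves in level $k$. Consequently, the upper bounds in \Cref{thm:three-intro,thm:hyper-intro,thm:general-intro} hold.
\end{corollary}

\begin{proof}
A flip of round $n+1-s$ acts on level $k$ exactly when its tile lies in the half-level $k-s+\frac12$ of $T|_{n-s}$. For $1\le s\le k-1$ there are $(k-s)(n-k-1)$ such tiles, and for larger $s$ there are none. Summing over $s$ gives the first claim.

To join two vertices, lift them to tilings and go through $T_0$. For $\Gamma_k(n)$ the lifts exist by \Cref{thm:galashin}, and for the polytopes we use coherent sweeps. In the case of $\fiber^{(2)}(A)$, each sweep traverses at most $(n-3)+3(n-4)=4n-15$ edges.
\end{proof}

\section{Holes and volumes}
\label{sec:volume}

Let $W$ be a collection of $k$-sets. The \emph{hole} of a $(k-1)$-set $K$ is
\[
H(K):=\{a\notin K: Ka\in W\}.
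\]
We regard it as a convex polygon inscribed in $A$, possibly empty or degenerate. Up to notation, these are the upper holes of \cite{OlSa} and the white cliques of \cite{OPS}. A square move cuts an ear from two holes and adds an ear to two others:

\begin{lemma}
\label{lemma:ears}
A square move $(S;a,b,c,d)$ changes exactly four holes. It removes $c$ from $H(Sa)$ and $a$ from $H(Sc)$, and in both cases the neighbours of the removed vertex are $b$ and $d$. It adds $d$ to $H(Sb)$ and $b$ to $H(Sd)$, and in both cases the neighbours of the new vertex are $a$ and $c$.

Here we disregard holes with at most one element.
\end{lemma}

\begin{proof}
The holes that lose an element are those of the $(k-1)$-subsets of $Sac$. Consider first $K=Sac\setminus s$ with $s\in S$, and suppose that $e\in H(K)$ with $e\ne s$. Then $Ke$ survives the move, so it is weakly separated from $Sbd$. Since it contains $a$ and $c$, this forces $e\in\{b,d\}$. Weak separation from $Sad$ and $Scd$, or from $Sab$ and $Sbc$, further forces $e$ and $s$ to lie on opposite sides of the chord $ac$. Indeed, if $e=b$ then $Ke\setminus Sad=\{b,c\}$ and $Ke\setminus Scd=\{a,b\}$, the opposite differences both equal $\{s,d\}$, and $sd$ crosses $ab$ or $bc$ whenever $s$ is on the side of $b$. The case $e=d$ is symmetric.

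Thus such a hole has at most two elements before the move and at most one after it. These are the holes that we disregard: they contain no triangle, either before or after the move.

Now consider $H(Sa)$, which contains $b$, $c$ and $d$. If it contained some $e\neq c$ strictly inside the arc from $b$ to $d$ through $c$, then $Sae$ and $Sbd$ would both belong to the new collection. They are not weakly separated. So $b$ and $d$ are the neighbours of $c$. The hole $H(Sc)$ is symmetric, and the holes that gain an element are handled by reversing the move.
\end{proof}

In what follows only holes with at least three elements make a contribution. Let $[I]$ denote the generators of the free abelian group on the $k$-subsets of $[n]$. In its second exterior power define
\[
\Omega(W):=\sum_K\ \sHmm

\end{document}\documentclass{amsart}

\usepackage{cleveref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
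\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\fiber}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Li}{Li}

\title{Diameters of higher associahedra}

\begin{document}

\begin{abstract}
Let $\Gamma_k(n)$ be the graph of square moves between maximal weakly separated collections of $k$-subsets of $[n]$. The collections that come from height functions on a convex $n$-gon are the vertices of a polytope, the higher associahedron of Galashin, Postnikov and Williams, who ask for its diameter. For $k=2$ this is the rotation distance problem of Sleator, Tarjan and Thurston. Using the half-levels of zonotopal tilings introduced by Olarte and Santos, we prove the following:

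\begin{itemize}
\item For $k=3$, the graph $\Gamma_3(n)$ and the higher associahedron of every convex $n$-gon have diameter $6n-O(n^{1/3})$.

\item The second hypersecondary polytope of every convex $n$-gon has diameter $8n-O(n^{1/3})$.

\item For arbitrary $k$, the diameters of $\Gamma_k(n)$ and of the higher associahedron lie between $\frac34k(k-1)n-O(k^3\sqrt n)$ and $k(k-1)(n-k-1)$.
\end{itemize}
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about distances in the following graph. Let $A$ be a convex $n$-gon, with its vertices labelled counterclockwise by $[n]$. Two $k$-subsets $I,J\subset[n]$ are \emph{weakly separated} if no chord with both ends in $I\setminus J$ crosses a chord with both ends in $J\setminus I$. The vertices of $\Gamma_k(n)$ are the inclusion-maximal families of pairwise weakly separated $k$-subsets. Its edges are the \emph{square moves}, each of which exchanges one set of a family for another. Precise definitions are in \Cref{sec:preliminaries}.

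The interest in this graph comes from the positive Grassmannian. Oh, Postnikov and Speyer \cite{OPS} prove that its vertices correspond to the reduced bipartite plabic graphs of the top cell, and that it is connected. Galashin \cite{Galashin} identifies them with the levels of fine zonotopal tilings. Galashin, Postnikov and Williams \cite{GPW} show that the levels of coherent tilings are the vertices of a polytope whose edges are square moves. They call it a \emph{higher associahedron}, and we denote it $\Sigma_k(A)$.

For $k=2$ we recover the associahedron. Sleator, Tarjan and Thurston \cite{STT} used hyperbolic volume to show that its diameter is $2n-10$ for large $n$. Dehornoy \cite{Dehornoy} obtained $2n-O(\sqrt n)$ combinatorially, and Pournin \cite{Pournin} proved the exact formula for all $n>12$. The problem of finding the diameter for larger $k$ is posed in \cite{GPW}, just before Conjecture 2.10. The earlier work that we know of concerns the case $n=2k$. There, as reported in \cite{GPW}, Farber conjectures that the diameter is $\frac12k(k-1)^2$, and Balitskiy and Wellman found pairs at least that far apart.

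We study the regime of \cite{STT}, where $k$ is fixed and $n$ grows. Counting the sets in which two families differ cannot give a lower bound above $(k-1)(n-k-1)$, which is $2n-8$ for $k=3$. Our main result solves the problem asymptotically in this first open case:

\begin{theorem}
\label{thm:three-intro}
There is a constant $C$ such that, for every $n\ge5$ and every convex $n$-gon $A$, the diameters of $\Gamma_3(n)$ and of $\Sigma_3(A)$ lie between $6n-Cn^{1/3}$ and $6n-24$.
\end{theorem}

The same construction applies to the hypersecondary polytope $\fiber^{(2)}(A)$ of Olarte and Santos \cite{OlSa}, whose vertices are the coherent hypertriangulations of level two.

\begin{theorem}
\label{thm:hyper-intro}
There is a constant $C$ such that, for every $n\ge5$ and every convex $n$-gon $A$, the diameter of $\fiber^{(2)}(A)$ lies between $8n-Cn^{1/3}$ and $8n-30$.
\end{theorem}

For $k\ge4$ we do not find the leading coefficient, but we locate it within a factor of $4/3$. This does not decide Farber's conjecture.

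\begin{theorem}
\label{thm:general-intro}
There is a constant $C$ such that, for every $2\le k\le n-2$ and every convex $n$-gon $A$, the diameters of $\Gamma_k(n)$ and of $\Sigma_k(A)$ lie between
\[
\tfrac34\,k(k-1)\,n-Ck^3\sqrt n
\qquad\text{and}\qquad
k(k-1)(n-k-1).
\]
\end{theorem}

Our starting point is the idea with which Olarte and Santos \cite{OlSa} solve the Baues problem for polygons. Two consecutive levels of a tiling share a \emph{half-level} of tiles, and passing from one half-level to the next amounts to triangulating certain polygons, the \emph{upper holes}. They use this to carry a homotopy type upwards from level one. We use it to carry a metric estimate. The tiles in the half-levels below level $k$ index the square moves of a walk to a fixed vertex of $\Gamma_k(n)$. For $k=3$ we then triangulate the holes so that, in suitable complex coordinates, almost all of these tiles are nearly equilateral. A volume argument shows that the resulting walks are nearly shortest.

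Several other ingredients are borrowed. Bounding a distance by a volume is the method of \cite{STT}. Attaching dilogarithms to the octahedra of a hypersimplex goes back to Gelfand and MacPherson \cite{GeMa}; see also \cite{GTZ}. The identity in \Cref{lemma:omega} is a case of the mutation rule of Fock and Goncharov \cite{FoGo}. Our distant pairs are modelled on the pairs of zigzags in \cite{Dehornoy,Pournin}. The lower bound in \Cref{thm:general-intro} adapts the blow-ups and conflicts of Bjerkevik, Kleist, Ueckerdt and Vogtenhuber \cite{BKUV}, which Dorfer \cite{Dorfer} applied to triangulations.

We proceed as follows. \Cref{sec:preliminaries} collects the background. In \Cref{sec:sweep} we construct the walks and obtain all the upper bounds. \Cref{sec:volume} describes how a square move acts on holes and defines the volume of a walk. \Cref{thm:three-intro,thm:hyper-intro} are proved in \Cref{sec:equilateral}, and \Cref{thm:general-intro} in \Cref{sec:general}.

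\section{Preliminaries and notation}
\label{sec:preliminaries}

\subsection{Square moves}

By a \emph{collection} we mean a vertex of $\Gamma_k(n)$. We abbreviate $S\cup\{a,b\}$ to $Sab$. Let $a,b,c,d$ be in counterclockwise order, and let $S$ be a $(k-2)$-set avoiding them. If a collection contains $Sab$, $Sbc$, $Scd$, $Sad$ and $Sac$, then replacing $Sac$ with $Sbd$ gives another collection \cite{OPS}. This is the \emph{square move} $(S;a,b,c,d)$. The same move can be written $(S;c,d,a,b)$, and its reverse is $(S;b,c,d,a)$. We write $\dist$ for the distance in $\Gamma_k(n)$.

\subsection{Tilings and half-levels}

By a \emph{tiling} we mean a fine zonotopal tiling of the zonotope generated by $A\times\{1\}$. A tiling $T$ has one three-dimensional tile for each triple $B\subset[n]$. The vertices of this tile are the sets between $X$ and $X\cup B$, for a certain set $X=X_T(B)$ disjoint from $B$. We denote the tile by $(X;B)$ and call $X$ its \emph{base}.

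The \emph{level} $W_k(T)$ is the family of vertices of $T$ of size $k$. Following \cite{OlSa}, the \emph{half-level} $j+\frac12$ consists of the tiles with $|X|=j-1$. These are the tiles that have three vertices in level $j$ and three in level $j+1$.

\begin{theorem}[Galashin \cite{Galashin}]
\label{thm:galashin}
The collections of $k$-subsets of $[n]$ are exactly the levels $W_k(T)$ of tilings.
\end{theorem}

For $a,b,c,d$ in counterclockwise order, the \emph{flip} $(S;a,b,c,d)$ replaces the first row of tiles below with the second:
\begin{equation}
\label{eq:flip}
\begin{array}{llll}
(S;abc),&(S;acd),&(Sa;bcd),&(Sc;abd),\\
(S;abd),&(S;bcd),&(Sb;acd),&(Sd;abc).
\end{array}
\end{equation}
It performs the square move $(S;a,b,c,d)$ in level $|S|+2$ and changes no other level \cite{Galashin}.

The \emph{restriction} $T|_m$ is the tiling on $[m]$ with tiles $(X_T(B)\cap[m];B)$, for $B\subset[m]$. We let $\Inv(T)$ be the set of quadruples $a<b<c<d$ with $d\in X_T(abc)$. We need two facts from the theory of higher Bruhat orders, or signotopes. For the second one see also \cite[Section 3]{BFS}.

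\begin{theorem}[Ziegler \cite{Ziegler}, Felsner and Weil \cite{FeWe}]
\label{thm:bruhat}
\
\begin{enumerate}
\item A tiling $T$ is determined by $\Inv(T)$. If $\Inv(T')$ is obtained from $\Inv(T)$ by adding one quadruple $a<b<c<d$, then $T'$ is obtained from $T$ by the flip $(X_T(abc);a,b,c,d)$.

\item For each tiling $T'$ on $[m-1]$ there is a partial order on the triples of $[m-1]$ with the following property. The map $T\mapsto\{B: m\in X_T(B)\}$ is a bijection from the tilings on $[m]$ that restrict to $T'$ to the lower ideals of this order.
\end{enumerate}
\end{theorem}

\subsection{Higher associahedra and hypersecondary polytopes}
\label{sec:polytopes}

A height function $h\in\R^n$ lifts the vertices of $A$ to $\R^3$. Each quadruple defines a \emph{wall}: the hyperplane of height functions for which its four lifted points are coplanar. We call $h$ \emph{generic} if it lies on no wall.

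A generic $h$ defines a \emph{coherent} tiling $T_h$, in which the base of $B$ is the set of points above the plane through $B$. A set $I$ is a vertex of $T_h$ if and only if there is an affine function $f$ with $h>f$ on $I$ and $h<f$ outside $I$. Crossing a single wall performs a flip $(S;a,b,c,d)$, where $S$ is the set of points above the four coplanar ones.

We use the two polytopes only through their normal fans.

\begin{itemize}
\item The higher associahedron $\Sigma_k(A)$ is the polytope $\widehat\Sigma_{A,k-1}$ of \cite{GPW}. Every generic $h$ selects a vertex of it, and two of them select the same vertex if and only if their tilings have the same level $k$. Hence its edges come from the wall crossings with $|S|=k-2$, and its graph is a subgraph of $\Gamma_k(n)$.

\item The hypersecondary polytope $\fiber^{(2)}(A)$ is the fiber polytope of the projection of the second hypersimplex given by $A$ \cite{OlSa}. Two generic height functions select the same vertex if and only if their tilings have the same tiles with $|X|\le1$. Hence its edges come from the wall crossings with $|S|\le1$. Each edge performs a square move in exactly one of the levels $2$ and $3$.
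\end{itemize}

\subsection{The dilogarithm}

The Bloch--Wigner function
\[
D(z)=\operatorname{Im}\Li_2(z)+\arg(1-z)\log|z|
\]
is the signed volume of the ideal hyperbolic tetrahedron with cross-ratio $z$; see \cite{Zagier}. It is smooth on $\C\setminus\{0,1\}$ and satisfies
\begin{gather}
D(\bar z)=D\big(z/(z-1)\big)=-D(z),\label{eq:symmetry}\\
dD=\log|z|\;d\arg(1-z)-\log|1-z|\;d\arg z.\label{eq:dD}
\end{gather}
Throughout the paper $\omega=e^{i\pi/3}$ and $\nu=D(\omega)>0$. The regular ideal tetrahedron has the largest volume, so $|D|\le\nu$. Since $\omega$ is a maximum,
\begin{equation}
\label{eq:max}
D(z)=\nu-O(|z-\omega|^2).
\end{equation}

\section{Sweeping the half-levels}
\label{sec:sweep}

The usual upper bound for the associahedron comes from flipping a triangulation to a fan. Here we repeat that step once for each half-level. Let $T_0$ be the tiling for which $\Inv(T_0)$ contains all quadruples.

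\begin{proposition}
\label{prop:sweep}
Every tiling $T$ is joined to $T_0$ by a sequence of flips arranged in rounds $m=n,n-1,\dots,4$. Round $m$ consists of one flip
\[
\big(X\cup\{m+1,\dots,n\};\,a,b,c,m\big)
\]
for each tile $(X;abc)$ of $T|_{m-1}$ with $a<b<c$ and $m\notin X_T(abc)$. If $T$ is coherent, the sequence can be chosen to come from a path of height functions that crosses one wall at a time.
\end{proposition}

\begin{proof}
By repeated use of \Cref{thm:bruhat}(2), every tiling on $[m]$ extends to a unique tiling on $[n]$ whose set $\Inv$ contains all quadruples with maximum larger than $m$. Round $m$ starts at this extension of $T|_m$. Enlarge the lower ideal of $T|_m$, one triple at a time, until it contains all triples of $[m-1]$. By \Cref{thm:bruhat}(1), the extensions change by the stated flips. The round ends at the extension of $T|_{m-1}$.

Now let $T=T_h$. After a small perturbation of $h$, for each $m$ the planes through the triples of $[m-1]$ have distinct heights over the vertex $m$. Put $h^*_m=h_m$ for $m\le3$. For $m=4,\dots,n$ choose $h^*_m>h_m$ so large that at this height $m$ is above every plane through three points of $[m-1]$, whatever their heights between $h$ and $h^*$.

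In round $m$ we raise the $m$-th coordinate from $h_m$ to $h^*_m$. By the choice of $h^*$, we cross no wall of a quadruple with maximum larger than $m$. So the walls crossed are those where $m$ passes through the plane of a triple of $[m-1]$ that was above it.
\end{proof}

We call such a sequence a \emph{sweep} of $T$. Its length is controlled by the following well-known count.

\begin{lemma}
\label{lemma:count}
For $1\le j\le m-2$, the half-level $j+\frac12$ of any tiling on $[m]$ has $j(m-j-1)$ tiles.
\end{lemma}

\begin{proof}
By \eqref{eq:flip}, flips preserve this number. By \Cref{prop:sweep} we may then assume that the tiling is $T_0|_m$. Its restriction to any quadruple is the second row of \eqref{eq:flip} with $S=\emptyset$. Hence the base of a triple $a<b<c$ consists of the elements strictly between $a$ and $b$ and those larger than $c$. There are $j$ ways to distribute $j-1$ elements among these two intervals, and $m-j-1$ ways to distribute the other $m-j-2$ elements among the remaining two.
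\end{proof}

\begin{corollary}
\label{coro:upper}
A sweep performs at most $\binom k2(n-k-1)$ square moves in level $k$. Consequently, the upper bounds in \Cref{thm:three-intro,thm:hyper-intro,thm:general-intro} hold.
\end{corollary}

\begin{proof}
A flip of round $n+1-s$ acts on level $k$ exactly when its tile lies in the half-level $k-s+\frac12$ of $T|_{n-s}$. For $1\le s\le k-1$ there are $(k-s)(n-k-1)$ such tiles, and for larger $s$ there are none. Summing over $s$ gives the first claim.

To join two vertices, lift them to tilings and go through $T_0$. For $\Gamma_k(n)$ the lifts exist by \Cref{thm:galashin}, and for the polytopes we use coherent sweeps. In the case of $\fiber^{(2)}(A)$, each sweep traverses at most $(n-3)+3(n-4)=4n-15$ edges.
\end{proof}

\section{Holes and volumes}
\label{sec:volume}

Let $W$ be a collection of $k$-sets. The \emph{hole} of a $(k-1)$-set $K$ is
\[
H(K):=\{a\notin K: Ka\in W\}.
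\]
We regard it as a convex polygon inscribed in $A$, and call it \emph{degenerate} if it has at most two elements. Up to notation, these are the upper holes of \cite{OlSa} and the white cliques of \cite{OPS}. A square move cuts an ear from two holes and adds an ear to two others:

\begin{lemma}
\label{lemma:ears}
A square move $(S;a,b,c,d)$ has the following effect.
\begin{enumerate}
\item It removes $c$ from $H(Sa)$ and $a$ from $H(Sc)$. In both cases the neighbours of the removed vertex are $b$ and $d$.
\item It adds $d$ to $H(Sb)$ and $b$ to $H(Sd)$. In both cases the neighbours of the new vertex are $a$ and $c$.
\item Every other hole that changes is degenerate before and after the move.
\end{enumerate}
\end{lemma}

\begin{proof}
Reversing the move if necessary, we need only consider holes that lose an element, that is, $K\subset Sac$. Every set of the old collection other than $Sac$ is weakly separated from $Sbd$.

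The hole $H(Sa)$ contains $b$, $c$ and $d$. It contains no $e\ne c$ strictly inside the arc from $b$ to $d$ through $c$, since then $Sae$ would not be weakly separated from $Sbd$. So the neighbours of $c$ are $b$ and $d$. The hole $H(Sc)$ is symmetric.

Now let $K=Sac\setminus s$ with $s\in S$, and let $e\in H(K)\setminus s$. Since $Ke$ contains $a$ and $c$, weak separation from $Sbd$ forces $e\in\{b,d\}$. It also forces $s$ and $e$ to lie on opposite sides of the chord $ac$. So there is at most one such $e$.
\end{proof}

Let $[I]$ denote the generators of the free abelian group on the $k$-subsets of $[n]$. In its second exterior power define
\[
\Omega(W):=\sum_K\ \sum_{j=1}^r\ [Ka_j]\wedge[Ka_{j+1}],
\]
where $H(K)=\{a_1<\dots<a_r\}$ and $a_{r+1}=a_1$. Degenerate holes contribute zero.

\begin{lemma}
\label{lemma:omega}
Suppose that the square move $(S;a,b,c,d)$ takes $W$ to $W'$. Put $P=[Sab]+[Scd]$, $Q=[Sad]+[Sbc]$ and $R=[Sac]+[Sbd]$. Then
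\[
\Omega(W)-\Omega(W')=(R-P)\wedge(Q-P).
\]
\end{lemma}

\begin{proof}
Write $xy$ for $[Sxy]$. By \Cref{lemma:ears}, the difference is the signed sum of the boundaries of the four ears:
\begin{align*}
&(ab\wedge ac+ac\wedge ad+ad\wedge ab)+(cd\wedge ac+ac\wedge bc+bc\wedge cd)\\
-{}&(bc\wedge bd+bd\wedge ab+ab\wedge bc)-(ad\wedge bd+bd\wedge cd+cd\wedge ad).
\end{align*}
The terms containing $ac$ or $bd$ add up to $P\wedge R+R\wedge Q$, and the other four add up to $Q\wedge P$.
\end{proof}

\begin{definition}
Let $V$ be a complex $k\times n$ matrix with columns $v_1,\dots,v_n$. We call it \emph{generic} if no maximal minor vanishes. The \emph{shape} of a square move $(S;a,b,c,d)$ is
\[
z:=\frac{\langle ac\rangle\langle bd\rangle}{\langle ab\rangle\langle cd\rangle},
\qquad\text{where }\langle xy\rangle:=\det(v_S,v_x,v_y)
\]
and the columns indexed by $S$ are taken in any fixed order. The \emph{volume} $\vol_V(\gamma)$ of a walk $\gamma$ in $\Gamma_k(n)$ is the sum of $D(z)$ over its moves.
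\end{definition}

The three-term Pl\"ucker relation gives
\begin{equation}
\label{eq:plucker}
1-z=-\frac{\langle ad\rangle\langle bc\rangle}{\langle ab\rangle\langle cd\rangle}.
\end{equation}
So $z\ne0,1$ for generic $V$, and the reverse move has shape $z/(z-1)$. By \eqref{eq:symmetry}, reversing a walk negates its volume.

\begin{proposition}
\label{prop:volume}
For generic $V$, every closed walk has volume zero. Hence, for every walk $\gamma$ from $W$ to $W'$,
\[
\dist(W,W')\ge|\vol_V(\gamma)|/\nu.
\]
\end{proposition}

\begin{proof}
Let $\Delta_I$ be the maximal minor with columns $I$, as a function on the space of generic matrices. Let $\theta$ be the homomorphism with values in $1$-forms defined by
\[
\theta([I]\wedge[J])=\log|\Delta_I|\;d\arg\Delta_J-\log|\Delta_J|\;d\arg\Delta_I.
\]
By \eqref{eq:dD} and \eqref{eq:plucker}, the shape of a move satisfies $dD(z)=\theta\big((R-P)\wedge(Q-P)\big)$. By \Cref{lemma:omega}, these forms add up to zero along a closed walk. So its volume is a locally constant function of $V$.

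The generic matrices form the complement of a complex hypersurface, which is connected. They include real matrices, for which each $D(z)$ vanishes by \eqref{eq:symmetry}. This proves the first claim. In particular $\gamma$ has the same volume as a shortest walk from $W$ to $W'$, and each move of that walk contributes at most $\nu$ in absolute value.
\end{proof}

\begin{example}
For $k=2$ the columns of $V$ are points on the boundary of hyperbolic space, and each flip of a triangulation is an ideal tetrahedron. In this case \Cref{prop:volume} is the volume bound of \cite{STT}.
\end{example}

\section{Equilateral half-levels}
\label{sec:equilateral}

In this section $k=3$. We look for two tilings whose sweeps consist almost entirely of moves with shape close to $\omega$ and to $\bar\omega$, respectively. The matrices we use have columns
\begin{equation}
\label{eq:matrix}
v_x=(1,g_x,\eta_x)\ \text{ for }x\le n-2,\qquad v_{n-1}=(0,1,0),\qquad v_n=(0,0,1).
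\end{equation}

Consider a tile $(X;abc)$ of $T$ with $a<b<c$, $|X|\le1$ and $Xabc\subset[n-2]$. By \Cref{prop:sweep} it gives one move of the sweep in level $3$.

\begin{itemize}
\item If $X=\emptyset$, the move is $(n;a,b,c,n-1)$. Its shape is
\[
(g_c-g_a)/(g_b-g_a).
\]

\item If $X=\{e\}$, the move is $(e;a,b,c,n)$. Let $s_x=(\eta_x-\eta_e)/(g_x-g_e)$ be the \emph{slope} from $e$ to $x$. Then $\langle xy\rangle=(g_x-g_e)(g_y-g_e)(s_y-s_x)$ and $\langle xn\rangle=g_x-g_e$, so the shape is
\[
(s_c-s_a)/(s_b-s_a).
\]
\end{itemize}

We call this number the shape of the tile. It equals $\omega$ if $(g_a,g_b,g_c)$, respectively $(s_a,s_b,s_c)$, is a counterclockwise equilateral triangle in $\C$. It equals $\bar\omega$ if the triangle is clockwise equilateral.

\subsection{The tiling of a strip}

Given a linear order on $[n]$, choose heights so that each point is very far below all earlier ones. We call the resulting coherent tiling the \emph{pushing tiling} of the order.

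\begin{lemma}
\label{lemma:pushing}
In a pushing tiling, let $p$ be the last element of a triple $B$. The base of $B$ consists of the points that come before $p$ and lie strictly on the same side as $p$ of the chord $B\setminus p$.
\end{lemma}

\begin{proof}
Points after $p$ are below the plane through $B$. Compared with the heights of the points before $p$, this plane is very low on the side of $p$ and very high on the other side.
\end{proof}

\begin{definition}
A \emph{strip} of length $m$ is a pair of sequences $(x_j)$, $(y_j)$ of vertices of $A$ such that $x_1,\dots,x_m,y_m,\dots,y_1$ are distinct and in cyclic order. It is \emph{positive} if this order is counterclockwise and \emph{negative} if it is clockwise. Put
\[
(c_j,d_j):=\begin{cases}(x_j,y_j)&\text{for $j$ even},\\ (y_j,x_j)&\text{for $j$ odd}.\end{cases}
\]
The \emph{tiling of the strip} is the pushing tiling of the order
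\[
c_1,\ c_2,\ c_3,\ d_1,\ c_4,\ d_2,\ \dots,\ c_m,\ d_{m-2},\ d_{m-1},\ d_m,
\]
followed by the other vertices of $A$ in increasing order.
\end{definition}

Thus the $c_j$ form a zigzag, and $d_j$ is an ear on the chord $c_{j-1}c_{j+1}$. For $j\le m-2$, the point $d_j$ comes immediately after $c_{j+2}$.

\begin{lemma}
\label{lemma:strip}
For $3\le j\le m-2$, the tiling of a strip contains the six tiles
\[
\begin{array}{lll}
(\emptyset;\,c_{j-1}c_jc_{j+1}),&(c_j;\,c_{j-2}c_{j-1}c_{j+1}),&(c_j;\,d_{j-1}c_{j+1}c_{j+2}),\\[2pt]
(\emptyset;\,c_{j-1}c_{j+1}d_j),&(c_j;\,c_{j-2}c_{j+1}d_{j-1}),&(c_j;\,d_{j-1}c_{j+2}d_{j+1}).
\end{array}
\]
\end{lemma}

\begin{proof}
Near index $j$, the two sides of the strip read
\[
\begin{array}{ccccccc}
\dots&c_{j-2}&d_{j-1}&c_j&d_{j+1}&c_{j+2}&\dots\\
\dots&d_{j-2}&c_{j-1}&d_j&c_{j+1}&d_{j+2}&\dots
\end{array}
\]
Each triple in the statement is written with its last element at the end. For the two triples in the first column, no earlier point lies on the side of that element. For the other four, $c_j$ is the only one. Now apply \Cref{lemma:pushing}.
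\end{proof}

We call these $6(m-4)$ tiles \emph{good}. Those with empty base belong to the half-level $\frac32$. The four with base $c_j$ belong to the half-level $\frac52$, and they triangulate the hexagonal hole of $c_j$ in level two.

\subsection{Two parabolas}

Let $\Lambda=\Z+\Z\omega$ be the triangular lattice. For $\zeta\in\Lambda$, let $\eps(\zeta)\in\{0,1\}$ be the parity of $2\operatorname{Re}\zeta$. For $r,j\in\Z$ define a point of $\Lambda$ by
\[
q(r,j):=\begin{cases}j/2+i\sqrt3\,r&\text{for $j$ even},\\ j/2+i\sqrt3\,(r-\frac12)&\text{for $j$ odd}.\end{cases}
\]
To \emph{draw a strip at height $r$} means to send $x_j$ to $q(r,j)$ and $y_j$ to $q(r+1,j)$. We denote the position of a vertex $x$ by $\zeta_x$.

\begin{proposition}
\label{prop:equilateral}
Draw a strip contained in $[n-2]$ at any height, and for each of its vertices put
\[
g_x=\zeta_x,\qquad \eta_x=\sqrt3\,\zeta_x^2-i\,\eps(\zeta_x).
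\]
Then every good tile has shape $\omega$ if the strip is positive, and $\bar\omega$ if it is negative.
\end{proposition}

\begin{proof}
The sign of the strip only reverses the cyclic order of each triple, so we assume it is positive. The good tiles with empty base are drawn as counterclockwise unit triangles of $\Lambda$.

The six vertices of the hole of $c_j$ are drawn at the points $\zeta_{c_j}+u$, where $u$ is as follows:
\[
\begin{array}{c|cccccc}
&c_{j+2}&c_{j+1}&c_{j-1}&c_{j-2}&d_{j-1}&d_{j+1}\\
\hline
j\text{ even}&1&\omega&\omega^2&-1&-\omega&-\omega^2\\
j\text{ odd}&1&-\omega^2&-\omega&-1&\omega^2&\omega
\end{array}
\]
In both cases their cyclic order in $A$ is the counterclockwise order of the $u$'s. The slope from $\zeta$ to $\zeta+u$ is $2\sqrt3\,\zeta+\sigma(u)$, where
\begin{equation}
\label{eq:sigma}
\sigma(u)=\sqrt3\,u-i\,\frac{\eps(\zeta+u)-\eps(\zeta)}{u}.
\end{equation}
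We have $\sigma(-u)=-\sigma(u)$, and $\eps(\zeta_{c_j})$ is the parity of $j$. The four good tiles with base $c_j$, each listed counterclockwise, and their images under $\sigma$ are:
\[
\begin{array}{c|l|l}
&\text{directions}&\text{values of }\sigma\\
\hline
j\text{ even}&\pm(\omega,\ \omega^2,\ -1)&\pm(i,\ -\sqrt3+2i,\ -\sqrt3)\\
&\pm(1,\ \omega,\ -\omega)&\pm(\sqrt3,\ i,\ -i)\\
\hline
j\text{ odd}&\pm(1,\ \omega,\ \omega^2)&\pm(\sqrt3,\ \sqrt3+2i,\ i)\\
&\pm(1,\ \omega^2,\ -\omega^2)&\pm(\sqrt3,\ i,\ -i)
\end{array}
\]
All triples in the last column are counterclockwise equilateral triangles of side $2$.
\end{proof}

We are going to wrap two strips around a cylinder, so we need a periodic version of this.

\begin{corollary}
\label{coro:twisted}
Let $\tau\in\C$ be small and nonzero. In the situation of \Cref{prop:equilateral}, put instead
\begin{equation}
\label{eq:twisted}
g_x=e^{\tau\zeta_x},\qquad \eta_x=\big(\sqrt3-i\tau^2\eps(\zeta_x)\big)\,e^{2\tau\zeta_x}.
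\end{equation}
Then every good tile has shape $\omega+O(|\tau|)$ if the strip is positive, and $\bar\omega+O(|\tau|)$ if it is negative. The implied constant is absolute.
\end{corollary}

\begin{proof}
The shape of a triangle is invariant under complex affine maps. Fix $\zeta\in\Lambda$, and let $u$ range over the sixth roots of unity.

The map $g\mapsto(e^{-\tau\zeta}g-1)/\tau$ sends the values of $g$ at $\zeta$ and at $\zeta+u$ to $0$ and to $u+O(|\tau|)$. This settles the tiles with empty base.

The map $s\mapsto(e^{-\tau\zeta}s-2\sqrt3)/\tau$ sends the slope from $\zeta$ to $\zeta+u$ to
\[
\sqrt3\,\frac{e^{\tau u}-1}{\tau}-i\tau\,\frac{\eps(\zeta+u)e^{2\tau u}-\eps(\zeta)}{e^{\tau u}-1}=\sigma(u)+O(|\tau|),
\]
with $\sigma$ as in \eqref{eq:sigma}. This expression depends on $\zeta$ only through $\eps(\zeta)$, so the estimate is uniform.
\end{proof}

\subsection{A distant pair}

Let $n$ be large, and put $M=\lfloor n/2\rfloor-1$ and $N=\lceil n^{1/3}\rceil$. For $j\in[M]$ let $a_j=j$ and $b_j=2M+1-j$. All these vertices lie in $[n-2]$. We define two coherent tilings:

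\begin{itemize}
\item $T$ is the tiling of the positive strip $x_j=a_j$, $y_j=b_j$, of length $M$.
\item $T'$ is the tiling of the negative strip $x_j=b_j$, $y_j=a_{j+2N}$, of length $M-2N$.
\end{itemize}

\begin{theorem}
\label{thm:pair}
We have
\begin{align*}
\dist\big(W_3(T),W_3(T')\big)&\ge6n-O(n^{1/3}),\\
\dist\big(W_2(T),W_2(T')\big)&\ge2n-O(n^{1/3}).
\end{align*}
\end{theorem}

\begin{proof}
Draw the first strip at height $0$ and the second at height $1$. A vertex $b_j$ that belongs to both strips is drawn at $q(1,j)$ both times. The two positions of $a_{j+2N}$ differ by
\[
\lambda:=q(0,j+2N)-q(2,j)=N-2\sqrt3\,i.
\]
Let $\tau=2\pi i/\lambda$. Translation by $\lambda$ preserves $\eps(\zeta)$ and $e^{\tau\zeta}$, so \eqref{eq:twisted} gives the same values for both drawings. Choosing the remaining entries arbitrarily, we get a matrix of the form \eqref{eq:matrix}.

By \Cref{coro:twisted}, the moves given by good tiles have shape $\omega+O(1/N)$ in the sweep of $T$, and $\bar\omega+O(1/N)$ in the sweep of $T'$. The minors involved in these shapes are nonzero. So the estimates remain true for a sufficiently close generic matrix $V$.

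Let $\gamma$ be the walk in $\Gamma_3(n)$ given by the sweep of $T$ followed by the reversed sweep of $T'$. By \Cref{coro:upper} it has at most $6n$ moves. The number of them that come from good tiles is
\[
6(M-4)+6(M-2N-4)=6n-O(N).
\]
By \eqref{eq:symmetry} and \eqref{eq:max}, each of these contributes $\nu-O(N^{-2})$ to $\vol_V(\gamma)$. Each of the other $O(N)$ moves contributes at least $-\nu$. Therefore
\[
\vol_V(\gamma)/\nu\ge6n-O(N+n/N^2)=6n-O(n^{1/3}),
\]
and \Cref{prop:volume} gives the first inequality.

For level $2$, use the columns $v_x=(1,g_x)$ for $x\le n-2$ and $v_n=(0,1)$, with $v_{n-1}$ arbitrary. A good tile $(\emptyset;abc)$ now gives the move $(\emptyset;a,b,c,n)$, whose shape is again $(g_c-g_a)/(g_b-g_a)$. These account for $2n-O(N)$ of the at most $2n$ moves, and the same estimate applies.
\end{proof}

\begin{proof}[Proof of \Cref{thm:three-intro,thm:hyper-intro}]
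The upper bounds are in \Cref{coro:upper}. For the lower bounds we may assume that $n$ is large. The tilings $T$ and $T'$ are coherent for every $A$, so they give vertices of both polytopes.

Since the graph of $\Sigma_3(A)$ is a subgraph of $\Gamma_3(n)$, \Cref{thm:pair} implies \Cref{thm:three-intro}. Each edge of $\fiber^{(2)}(A)$ is a square move in exactly one of the levels $2$ and $3$. So the distance in this polytope is at least the sum of the two distances in \Cref{thm:pair}.
\end{proof}

\section{A lower bound for arbitrary levels}
\label{sec:general}

For larger $k$ we replace the volume with a count of triangles in holes. Fix integers $t>k$ and $m\ge2k$ with $2t(m+2k-2)\le n$.

Choose $6t$ pairwise disjoint arcs of consecutive vertices of $A$. Of these, $2t$ have $m$ vertices and are called \emph{blocks}. They are split into two families of $t$ blocks each. Every block $\alpha$ has two associated arcs $P_\alpha$ and $Q_\alpha$, with $k-1$ vertices each. The arcs are placed around $A$ in six consecutive groups:
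\begin{center}
blocks of family 1,\quad $Q$'s of family 2,\quad $P$'s of family 1,\\
blocks of family 2,\quad $Q$'s of family 1,\quad $P$'s of family 2.
\end{center}
Within each group of $P$'s or $Q$'s, the order is opposite to that of the corresponding blocks. Then the $2t$ polygons $\conv(\alpha\cup P_\alpha)$ are pairwise disjoint, and so are the $2t$ polygons $\conv(\alpha\cup Q_\alpha)$. Moreover:

\begin{itemize}
\item[($*$)] If $\alpha$ and $\beta$ are in different families, every chord from $\alpha$ to $P_\alpha$ crosses every chord from $\beta$ to $Q_\beta$.
\end{itemize}

Let $P_\alpha^s$ and $Q_\alpha^s$ consist of the first $s$ vertices of $P_\alpha$ and $Q_\alpha$.

\begin{lemma}
\label{lemma:fans}
There are vertices $W$ and $W'$ of $\Sigma_k(A)$ such that, for every block $\alpha$:
\begin{enumerate}
\item For $1\le s\le k-1$ and every arc $J\subset\alpha$ of size $k-s$, we have $P_\alpha^s\cup J\in W$ and $Q_\alpha^s\cup J\in W'$.
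\item No set of $W'$ meets both $\alpha$ and $P_\alpha$, and no set of $W$ meets both $\alpha$ and $Q_\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
We construct $W$; the construction of $W'$ is the same. All subdivisions of a convex polygon are regular. So there are a height function $h^0$ and affine functions $f_\alpha$ with $h^0=f_\alpha$ on $\alpha\cup P_\alpha$ and $h^0<f_\alpha$ at the other vertices. Let $h^1$ equal $L^{k-s}$ at the $s$-th vertex of each $P_\alpha$, and $0$ elsewhere. Let $h$ be a small generic perturbation of $L'h^0+h^1$, where $L'\gg L\gg1$, and put $W=W_k(T_h)$.

Given $\alpha$, $s$ and $J$, take an affine function $f$ that is negative on $J$, positive at all other vertices, and equal to $\frac12$ at the $s$-th vertex of $P_\alpha$. Then $h-L'f_\alpha-L^{k-s}f$ is positive on $P_\alpha^s\cup J$ and negative elsewhere. This proves (1).

Suppose that $I\in W'$ meets $\alpha$ and $P_\alpha$. For each $\beta$ in the other family, (1) gives a set of $W'$ that is contained in $\beta\cup Q_\beta$ and meets both arcs. By ($*$) and weak separation, $I$ meets $\beta\cup Q_\beta$. This is impossible, as there are $t>k$ such blocks. The claim about $W$ is symmetric.
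\end{proof}

For any collection and any block $\alpha$, let $c_\alpha(K)$ be the number of triangles with at least two vertices in $\alpha$ in a triangulation of the hole $H(K)$. It is zero for a degenerate hole. Since $\alpha$ is an arc, changing a diagonal does not affect this number, so it does not depend on the triangulation.

The \emph{type} of $K$ is the multiset of the $k-1$ arcs containing its elements. Vertices outside the $6t$ arcs are recorded by one extra symbol. We give each block $\alpha$ a multiset of \emph{tokens}, with $c_\alpha(K)$ tokens of the type of $K$ for each $K$. Every token of $\alpha$ has a \emph{witness}: a set $Kx$ of the collection with $x\in\alpha$ and $K$ of the type of the token.

\begin{lemma}
\label{lemma:tokens}
A square move changes the type of at most one token among all the blocks, and it does so by replacing one entry. If it replaces $P_\alpha$ with $Q_\alpha$ in a token of $\alpha$, then the collection contains sets $Sxy$ and $Sx'z$, both before and after the move, with $|S|=k-2$, $x,x'\in\alpha$, $y\in P_\alpha$ and $z\in Q_\alpha$.
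\end{lemma}

\begin{proof}
Let the move be $(S;a,b,c,d)$. By \Cref{lemma:ears}, only the numbers $c_\alpha(Sy)$ with $y\in\{a,b,c,d\}$ can change. Such a number changes exactly when at least two of the other three elements lie in $\alpha$. It then decreases by one if $y\in\{a,c\}$, and increases by one if $y\in\{b,d\}$. There are three cases.

\begin{itemize}
\item If $\alpha$ contains at most one of $a,b,c,d$, its tokens do not change.

\item If $\alpha$ contains exactly two of them, the other two are consecutive. Call them $y\in\{a,c\}$ and $z\in\{b,d\}$. One token of $\alpha$ changes from the type of $Sy$ to the type of $Sz$. If $y$ and $z$ lie in the same block, this is no change.

\item If $\alpha$ contains at least three of them, it loses tokens of the types of $Sa$ and $Sc$, and gains tokens of the types of $Sb$ and $Sd$. One of $a,c$ and one of $b,d$ lie in $\alpha$, so one loss cancels one gain. What remains, if anything, is a replacement involving the entry $\alpha$.
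\end{itemize}

Hence at most one block is affected. A replacement of $P_\alpha$ with $Q_\alpha$ can only occur in the second case. There the two required sets are among $Sab$, $Sbc$, $Scd$ and $Sad$.
\end{proof}

\begin{theorem}
\label{thm:general}
The collections of \Cref{lemma:fans} satisfy
\[
\dist(W,W')\ge(3t-4k)\,\rho,\qquad\text{where }\rho:=\binom k2(m-k).
\]
\end{theorem}

\begin{proof}
Fix a walk from $W$ to $W'$. By \Cref{lemma:tokens} we can follow the tokens individually along it, and its length is at least the total number of changes of tokens. For a token of $\alpha$, let $s$ be its number of entries $P_\alpha$ in $W$, and let $s'$ be its number of entries $Q_\alpha$ in $W'$. By \Cref{lemma:fans}(2), applied to its witnesses, the token starts with no entry $Q_\alpha$ and ends with no entry $P_\alpha$. In particular, it changes at least $s$ times.

We claim that the numbers $s$ of the tokens of $\alpha$ add up to at least $\rho$. Let $1\le j\le k-2$ and $K=P_\alpha^j\cup J$, where $J\subset\alpha$ is an arc of size $k-1-j$ that avoids the ends of $\alpha$. There are at least $m-k$ such arcs. By \Cref{lemma:fans}(1), the hole of $K$ in $W$ contains the two neighbours of $J$ and the next vertex of $P_\alpha$. So $c_\alpha(K)\ge1$. For $j=k-1$, the hole of $P_\alpha$ contains $\alpha$, so $c_\alpha(P_\alpha)\ge m-2$. Thus for each $j\in[k-1]$ there are at least $m-k$ tokens with $s=j$, which proves the claim. The same holds for the numbers $s'$.

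Call a token \emph{fast} if it changes fewer than $s+s'$ times, and call a block fast if it has a fast token. Every block accounts for at least $\rho$ moves. A block that is not fast accounts for at least $2\rho$. Fix a fast token in each fast block $\alpha$. It has the following properties:

\begin{enumerate}
\item It always has an entry $P_\alpha$ or $Q_\alpha$. If at some moment it had neither, it would change at least $s$ times before that moment and $s'$ times after it.

\item Some move replaces $P_\alpha$ with $Q_\alpha$ in it. Indeed, its number of entries $Q_\alpha$ minus its number of entries $P_\alpha$ goes from $-s$ to $s'$, and no other replacement increases this difference by more than one. We fix one such move and denote its set $S$ by $S_\alpha$.

\item At most $3k$ different arcs ever appear in its type, since it starts with $k-1$ entries and changes fewer than $2k$ times.
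\end{enumerate}

Let $\alpha$ and $\beta$ be fast blocks of families 1 and 2, and look at the collection just before the move fixed for $\beta$. By (1), the token of $\alpha$ has a witness $Kx$ in which $K$ contains some $u\in P_\alpha\cup Q_\alpha$. By \Cref{lemma:tokens}, the collection also contains a set $S_\beta x'u'$ with $x'\in\beta$, where we can take $u'\in Q_\beta$ if $u\in P_\alpha$, and $u'\in P_\beta$ if $u\in Q_\alpha$.

The chords $xu$ and $x'u'$ cross by ($*$). Weak separation then forces $S_\beta$ to contain $x$ or $u$, or $K$ to contain $x'$ or $u'$. For a given $\beta$, the first alternative holds for at most $k$ blocks $\alpha$. For a given $\alpha$, the second holds for at most $3k$ blocks $\beta$, by (3).

So the numbers $n_1$ and $n_2$ of fast blocks in the two families satisfy $n_1n_2\le kn_2+3kn_1$. This gives $\min(n_1,n_2)\le4k$, and hence $n_1+n_2\le t+4k$. The walk therefore has at least $4t\rho-(t+4k)\rho$ moves.
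\end{proof}

\begin{proof}[Proof of \Cref{thm:general-intro}]
The upper bound is in \Cref{coro:upper}. If $k>\sqrt n/10$, the lower bound is negative for $C\ge10$. Otherwise $t=\lfloor\sqrt n\rfloor$ and $m=\lfloor n/(2t)\rfloor-2k+2$ satisfy our assumptions, and \Cref{thm:general} gives
\[
\dist(W,W')\ge\binom k2(3t-4k)\Big(\frac n{2t}-3k\Big)\ge\frac34\,k(k-1)\,n-O(k^3\sqrt n).
\qedhere
\]
\end{proof}

For $k=2$ and $k=3$, the upper bound of \Cref{thm:general-intro} has the correct leading term, by \cite{STT} and \Cref{thm:three-intro}. We have no analogue of \Cref{prop:equilateral} for the next half-level.

\begin{question}
Is the diameter of $\Gamma_k(n)$ equal to $k(k-1)n-o(n)$ for every fixed $k\ge4$? Is the diameter of $\Gamma_3(n)$ equal to $6n-O(1)$?
\end{question}

\end{document}
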